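\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,enumitem,tikz-cd}
\usepackage[margin=1.18in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bN}{\mathbb N}
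\newcommand{\bV}{\mathbb V}
\newcommand{\bX}{\mathbb X}
\newcommand{\Ht}{\widetilde{\mathbb H}}
\newcommand{\Cat}{\mathit{Cat}}
\newcommand{\Dbl}{\mathit{DblCat}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\two}{\mathbf 2}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cone}{Cone}

\title{$(\infty,n)$-Limits: A short proof of the consistency theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moser, Rasekh, and Rovelli proved that their notion of $(\infty,n)$-limit does not
change when $n$ increases, and that in a strict $2$-category it gives homotopy
$2$-limits. We give a short proof of both theorems. Being a limit is a condition on
hom objects, and the hom objects in question can be compared by mapping out of
suspensions.
\end{abstract}

\maketitle
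\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Two descriptions of a limit}

Homotopy fixed points, descent data, and the gluing conditions for stacks are all
instances of limits in higher categories. The universal property of the limit $\ell$
of a diagram $K\colon J\to C$ can be expressed in two ways:
\begin{itemize}[leftmargin=*]
\item[\guillemotright] there is a cone with summit $\ell$ which is \emph{terminal}
among all cones over $K$;
\item[\guillemotright] there is a cone with summit $\ell$ such that composing with it
identifies each \emph{hom object} $C(c,\ell)$ with the object of cones with summit $c$.
\end{itemize}
Homotopy $2$-limits are defined in the second way. Moser--Rasekh--Rovelli \cite{MRR}
define $(\infty,n)$-limits in the first way, with the cones organized into a double
$(\infty,n-1)$-category. They justify their definition by the following two theorems.
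Here $I_n$ is the inclusion of $(\infty,n-1)$-categories into $(\infty,n)$-categories,
and $\bN\Ht$ is Moser's embedding \cite{Moser} of $2$-categories into
$(\infty,2)$-categories.

\begin{thmalph}[Moser--Rasekh--Rovelli]\label{A}
For $n\geq2$, the $(\infty,n-1)$-limit objects of an $(\infty,n-1)$-diagram $K$ are
exactly the $(\infty,n)$-limit objects of $I_nK$.
\end{thmalph}

\begin{thmalph}[Moser--Rasekh--Rovelli]\label{B}
The homotopy $2$-limit objects of a $2$-functor $K\colon\cJ\to\cC$ are exactly the
$(\infty,2)$-limit objects of $\bN\Ht K$.
\end{thmalph}

\subsection*{Earlier work}

The proofs in \cite{MRR} transport the whole double category of cones along the
embedding. For Theorem~\ref{B}, which takes up most of that paper, they start from the
double categorical description of homotopy $2$-limits of clingman--Moser \cite{cM}.
They carry it through a zig-zag of cone and slice constructions to fibrant objects of a
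monoidal model structure on double categories, and they prove that the left adjoint of
the double nerve preserves products. The sequel \cite{MRR2} compares
$(\infty,n)$-limits with enriched homotopy limits, for arbitrary weights, by means of
the homotopy coherent nerve and straightening.

Several ingredients of our proof are known. The passage between terminal objects and
universal arrows is classical. It appears for strict double categories and internal
categories in \cite{GP,cM,MSV}, and in the homotopical setting it is part of the theory
of right fibrations of \cite{Rasekh} and \cite[\S7]{MRR2}. We prove the form we need
directly from the Segal condition. Proposition~\ref{ideal} is a form of the fact that
the localization from $(\infty,d)$- to $(\infty,d-1)$-categories preserves products;
see \cite[\S1.2]{MRR}, where Theorem~\ref{A} is deduced from it, and also
\cite[\S2]{ORW}. Proposition~\ref{nu} is a small part of the comparison of nerves in
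\cite{MOR}. The behavior of a nerve on internal homs was studied, in the
$\Theta_2$-model, by Campbell \cite{Campbell}.

\subsection*{Overview of the proof}

The simplification comes from passing to hom objects \emph{before} making any
comparison. By Proposition~\ref{criterion}, a cone with summit $\ell$ is terminal
precisely when all the maps
\[C(c,\ell)\longrightarrow[J,C](\Delta c,K)\]
are equivalences. So we only need to know the hom objects of $[J,C]$, and these are
detected by maps out of suspensions. By Lemma~\ref{test}, they are computed correctly
by any product-preserving full embedding whose image contains enough suspensions; the
argument is the usual one showing that the Yoneda embedding preserves exponentials.
Theorem~\ref{A} follows from this lemma by induction, as Theorem~\ref{mainA}.
Theorem~\ref{B} follows, as Theorem~\ref{mainB}, because the free $2$-cell is a strict
$2$-category.

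Besides the foundations needed to state the theorems, we rely on Lack's model structure
with the Gray tensor product (Theorem~\ref{lack}) and on the fact that $\bN\Ht$ is an
embedding (Theorem~\ref{moser}). These are the $2$-categorical versions of results that
\cite{MRR} also takes as input. We do not use the model structure on double categories,
the theorem of clingman--Moser, or straightening, and no left adjoint has to be shown to
preserve products. Strict double categories occur only in Section~\ref{aux}, where the
definition of the nerve is unpacked.

\section{\texorpdfstring{$(\infty,n)$}{(infinity,n)}-Limits and hom objects}

We recall the definition of $(\infty,n)$-limits in \S\ref{setting}, express it through
hom objects in \S\ref{homs}, and prove Theorem~\ref{A} in \S\ref{varying}.

\subsection{The definition}\label{setting}

\begin{notn}
Write $s\cV=\Fun(\Delta^{\op},\cV)$, and let $\Cat_d$ be the $\infty$-category of
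$(\infty,d)$-categories. Thus $\Cat_0=\cS$ is the $\infty$-category of spaces, and
$\Cat_d\subseteq s\Cat_{d-1}$ is the full subcategory of complete Segal objects whose
level $0$ is a space. An arbitrary Segal object in $\Cat_d$ is called a \emph{double
$(\infty,d)$-category}. We write $[m]$ for the representable simplicial set, viewed in
$s\Cat_d$.

The embedding $\Cat_0\to\Cat_1$ forms constant simplicial spaces. Inductively, applying
$\Cat_{n-2}\to\Cat_{n-1}$ levelwise gives $I_n\colon s\Cat_{n-2}\to s\Cat_{n-1}$, which
restricts to $\Cat_{n-1}\to\Cat_n$. We treat these fully faithful, limit-preserving
functors as inclusions.
\end{notn}

We use the following standard facts \cite{RezkTheta,BSP,BR}. The $\infty$-category
$\Cat_d$ is presentable, cartesian closed, and closed under limits in $s\Cat_{d-1}$. The
$\infty$-category $s\Cat_d$ is cartesian closed, and its internal hom $[X,Y]$ is a Segal
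object whenever $Y$ is one \cite[Theorem~5.2]{BR}.

\begin{rmk}\label{fibers}
Unwinding the induction, $\Cat_d$ is a full subcategory of
$\Fun((\Delta^{\op})^d,\cS)$ closed under limits. The spaces are the constant functors,
and $\Cat_{d-1}$ consists of the objects of $\Cat_d$ that are constant in the last
variable. A map of spaces over a space $S$ is an equivalence as soon as it is one on
every fiber. Applying this in each multidegree gives, for any space $S$:
\begin{enumerate}[leftmargin=*]
\item a map in $\Cat_d$ over $S$ is an equivalence if and only if it is one on every
fiber;
\item an object of $\Cat_d$ over $S$ lies in $\Cat_{d-1}$ if all of its fibers do.
\end{enumerate}
\end{rmk}

\begin{notn}
An \emph{object} of $X\in s\Cat_d$ is a map $[0]\to X$. The \emph{hom object}
$X(x,y)\in\Cat_d$ is the fiber of $(d_1,d_0)\colon X_1\to X_0\times X_0$ over $(x,y)$.
A map in $s\Cat_d$ is a \emph{local equivalence} if it induces equivalences on all hom
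objects. If $X$ is a Segal object, the inverse of the Segal map followed by
$d_1\colon X_2\to X_1$ defines composition maps $X(x,y)\times X(y,z)\to X(x,z)$, which
are natural in $X$.
\end{notn}

\begin{defn}[{\cite[\S1.1]{MRR}}]
The \emph{slice} $D\sslash k$ of a double $(\infty,n-1)$-category $D$ over an object $k$
is the fiber of $\mathrm{ev}_1\colon[[1],D]\to D$ over $k$. We call $k$ \emph{terminal}
if the projection $\mathrm{ev}_0\colon D\sslash k\to D$ is an equivalence.

An \emph{$(\infty,n)$-diagram} is a map $K\colon J\to C$ in $s\Cat_{n-1}$, where
$C\in\Cat_n$ and $J$ is arbitrary. With $\Delta\colon C\to[J,C]$ the diagonal, put
\[\Cone K=C\times_{[J,C]}([J,C]\sslash K).\]
Its objects are the pairs $(\ell,\lambda)$ of an object $\ell$ of $C$ and an object
$\lambda$ of $[J,C](\Delta\ell,K)$. One calls $\ell$ an \emph{$(\infty,n)$-limit object}
of $K$ if $(\ell,\lambda)$ is terminal in $\Cone K$ for some $\lambda$.
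\end{defn}

\subsection{Reduction to hom objects}\label{homs}

We first compute the two lowest levels of a slice. Given an object $k$ of $D$, let
$D_m^k$ be the fiber over $k$ of the last vertex map $D_m\to D_0$.

\begin{lem}\label{slice}
Let $k$ be an object of a double $(\infty,n-1)$-category $D$.
\begin{enumerate}[leftmargin=*]
\item We have $(D\sslash k)_0\simeq D_1^k$ and $(D\sslash k)_1\simeq D_2^k$. The source
and target maps of $D\sslash k$ are $d_1,d_0\colon D_2^k\to D_1^k$, and in both levels
the projection to $D$ deletes the last vertex.
\item The projection and the target map give an equivalence
$(D\sslash k)_1\simeq D_1\times_{D_0}(D\sslash k)_0$.
\item The object $k$ is terminal if and only if the source map $D_1^k\to D_0$ is an
equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Level $0$ is given by $[[1],D]_0\simeq D_1$. Level $1$ is the object of squares
\[\begin{tikzcd}
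x\arrow[r]\arrow[d]\arrow[dr]&y\arrow[d]\\
k\arrow[r,equal]&k
\end{tikzcd}\]
whose left, right, and top edges are the source, the target, and the projection. The
simplicial set $[1]\times[1]$ is the union of two triangles along the diagonal. Hence
$(D\sslash k)_1\simeq D_2^k\times_{D_1^k}W$, where $W$ is the fiber of
$d_0\colon D_2\to D_1$ over $\id_k$, and both maps to $D_1^k$ are $d_1$.

The left edge $d_2\colon W\to D_1^k$ is an equivalence by the Segal condition. The
degeneracy $s_1\colon D_1^k\to W$ satisfies $d_2s_1\simeq\id\simeq d_1s_1$. So $s_1$ is
an equivalence, and $d_1\simeq d_2\colon W\to D_1^k$ is its inverse. Therefore
restriction to the upper triangle is an equivalence $(D\sslash k)_1\simeq D_2^k$, and
the left edge is identified with the diagonal. This proves (1).

Now (2) is the Segal equivalence $D_2^k\simeq D_1\times_{D_0}D_1^k$. By (2), level $1$
of the projection $D\sslash k\to D$ is a pullback of level $0$. A map of Segal objects
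is an equivalence if and only if it is one in levels $0$ and $1$, so (3) follows.
\end{proof}

\begin{prop}\label{criterion}
Let $K\colon J\to C$ be an $(\infty,n)$-diagram. An object $(\ell,\lambda)$ of $\Cone K$
is terminal if and only if, for each object $c$ of $C$, the map
\[\lambda^*_c=\lambda\circ\Delta(-)\colon C(c,\ell)\longrightarrow[J,C](\Delta c,K)\]
is an equivalence.
\end{prop}

\begin{proof}
Put $D=[J,C]$, $P=\Cone K$, and $p=(\ell,\lambda)$. Pulling back
Lemma~\ref{slice}(1)--(2) along $\Delta$ gives
\[P_0\simeq C_0\times_{D_0}D_1^K\qquad\text{and}\qquad
P_1\simeq C_1\times_{D_1}D_2^K\simeq C_1\times_{C_0}P_0,\]
where the last projection to $P_0$ is the target map. Taking the fiber over $p$, we get
$P_1^p\simeq C_1^\ell$. So, by Lemma~\ref{slice}(3), the object $p$ is terminal if and
only if the source map $C_1^\ell\simeq P_1^p\to P_0$ is an equivalence.

This is a map over $C_0$. On the fibers over $c$ it is the map
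\[(\Delta,\lambda)\colon C(c,\ell)\to D(\Delta c,\Delta\ell)\times D(\Delta\ell,K),\]
followed by the inverse of the Segal map and then by $d_1$. That is, it is
$\lambda_c^*$. Since $C_0$ is a space, Remark~\ref{fibers}(1) concludes the proof.
\end{proof}

Next we explain how to compute the hom objects of an internal hom.

\begin{const}\label{susp}
View $T\in\Cat_d$ as a constant simplicial object. Its \emph{suspension} $\Sigma T$ is
the pushout of $\partial[1]\leftarrow\partial[1]\times T\to[1]\times T$ in $s\Cat_d$.
Since $\Map([m]\times T,X)\simeq\Map(T,X_m)$, the fiber of
\[\Map(\Sigma T,X)\longrightarrow\Map([0],X)\times\Map([0],X)\]
over $(x,y)$ is $\Map(T,X(x,y))$, naturally in $X$.

Level $m$ of $\Sigma T$ is the coproduct of two points and $m$ copies of $T$, indexed by
the maps $[m]\to[1]$. So $\Sigma T$ is the $(\infty,d+1)$-category with two objects $0$
and $1$, trivial endomorphisms, hom object $T$ from $0$ to $1$, and no morphisms from
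$1$ to $0$.
\end{const}

Recall that an \emph{exponential} $B^A$ in an $\infty$-category with finite products is
an object representing $\Map(-\times A,B)$. Its \emph{diagonal} $B\to B^A$ corresponds
to the projection $B\times A\to B$, and each map $A\to B$ determines a point of $B^A$.

\begin{lem}\label{test}
Let $\cM$ have finite products, and let $N\colon\cM\to s\Cat_d$ be a fully faithful
functor preserving them. Suppose that the functors $\Map(T,-)$, for those $T$ with
$\Sigma T$ in the essential image of $N$, jointly detect equivalences in $\Cat_d$. Then,
for each exponential $B^A$ in $\cM$, the transpose
\[\gamma\colon N(B^A)\longrightarrow[NA,NB]\]
of $N(\mathrm{ev})$ is a local equivalence. It commutes with the diagonals and sends the
point $K\colon A\to B$ to $NK$.
\end{lem}

\begin{proof}
For $X\in\cM$, the map $\Map(NX,\gamma)$ is the composite of the equivalences
\begin{align*}
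\Map(NX,N(B^A))&\simeq\Map(X,B^A)\simeq\Map(X\times A,B)\\
&\simeq\Map(NX\times NA,NB)\simeq\Map(NX,[NA,NB]).
\end{align*}
Taking $X=B$ and $X$ terminal gives the last sentence of the statement. Now take
$NX\simeq\Sigma T$ and $NX\simeq[0]$, and pass to fibers as in Construction~\ref{susp}.
This shows that $\Map(T,-)$ inverts the maps induced by $\gamma$ on hom objects. By the
hypothesis, these maps are equivalences.
\end{proof}

\subsection{Independence of \texorpdfstring{$n$}{n}}\label{varying}

Our first use of Lemma~\ref{test} is for the inclusion $\Cat_d\subseteq s\Cat_{d-1}$,
whose image contains every suspension.

\begin{prop}\label{ideal}
Let $d\geq1$, $X\in s\Cat_d$, and $Y\in s\Cat_{d-1}$. Then the internal hom $[X,Y]$
formed in $s\Cat_d$ lies in $s\Cat_{d-1}$.
\end{prop}

\begin{proof}
We use induction on $d$. The end formula for $\Map([m]\times T\times X,Y)$ shows that
\[[X,Y]_m\simeq\int_{[k]\in\Delta}\ \prod_{[k]\to[m]}Y_k^{X_k}.\]
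As $\Cat_{d-1}$ is closed under limits in $\Cat_d$, it suffices to show, for
$A\in\Cat_d$ and $B\in\Cat_{d-1}$, that the exponential $E=B^A$ in $\Cat_d$ lies in
$\Cat_{d-1}$. For $d=1$, this says that functors into an $\infty$-groupoid form an
$\infty$-groupoid.

For $d\geq2$, view $A$ in $s\Cat_{d-1}$ and $B$ in $s\Cat_{d-2}$. By Lemma~\ref{test},
each hom object of $E$ is equivalent to a hom object of $[A,B]$, so it lies in
$\Cat_{d-2}$ by induction. Since $E_0\times E_0$ is a space, Remark~\ref{fibers}(2)
gives $E_1\in\Cat_{d-2}$. By the Segal condition every $E_m$ lies in $\Cat_{d-2}$, which
means that $E\in\Cat_{d-1}$.
\end{proof}

\begin{thm}\label{mainA}
Let $n\geq2$, let $K\colon J\to C$ be an $(\infty,n-1)$-diagram, and let $\ell$ be an
object of $C$. Then $\ell$ is an $(\infty,n-1)$-limit object of $K$ exactly when it is
an $(\infty,n)$-limit object of $I_nK$.
\end{thm}

\begin{proof}
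By Proposition~\ref{ideal}, the internal hom $[J,C]$ formed in $s\Cat_{n-1}$ lies in
$s\Cat_{n-2}$. This subcategory is full and closed under limits, so $[J,C]$ is also the
internal hom there. Hence $K$ and $I_nK$ have the same cones $\lambda$ and the same maps
$\lambda_c^*$. Now apply Proposition~\ref{criterion} to both diagrams.
\end{proof}

\section{The case of strict \texorpdfstring{$2$}{2}-categories}

In \S\ref{pseudo} we exhibit categories of pseudo-cones as hom categories of an
exponential in the homotopy theory of $2$-categories. We deduce Theorem~\ref{B} in
\S\ref{strict}.

\subsection{Pseudo-cones and exponentials}\label{pseudo}

Let $[\cJ,\cC]^{\ps}$ be the $2$-category whose objects are the $2$-functors
$\cJ\to\cC$, with pseudo-natural transformations and modifications between them. The
pseudo Gray tensor product is defined by the adjunctions
$-\otimes\cJ\dashv[\cJ,-]^{\ps}$ on the category $2\Cat$ of $2$-categories and
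$2$-functors.

\begin{defn}\label{bilimit}
A \emph{homotopy $2$-limit object} of a $2$-functor $K\colon\cJ\to\cC$ is an object
$\ell$ of $\cC$ admitting a pseudo-natural transformation
$\lambda\colon\Delta\ell\Rightarrow K$ such that all the functors
\[\lambda^*_c=\lambda\circ\Delta(-)\colon\cC(c,\ell)\longrightarrow
[\cJ,\cC]^{\ps}(\Delta c,K)\]
are equivalences of categories.
\end{defn}

\begin{thm}[Lack]\label{lack}
The biequivalences are the weak equivalences of a model structure on $2\Cat$ in which
all objects are fibrant \cite{Lack1,Lack2}. Moreover:
\begin{enumerate}[leftmargin=*]
\item a $2$-category whose underlying category is free on a graph is cofibrant
\cite[Theorem~4.8]{Lack1};
\item the model structure is monoidal for $\otimes$ \cite[Theorem~7.5]{Lack1};
\item the canonical map $\cA\otimes\cB\to\cA\times\cB$ is bijective on objects,
surjective on morphisms, and locally fully faithful, hence a biequivalence
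\textup{(}see \cite{BG}\textup{)}.
\end{enumerate}
\end{thm}

Let $[2\Cat]_\infty$ be the $\infty$-categorical localization of $2\Cat$ at the
biequivalences. Since all objects are fibrant, its finite products are computed in
$2\Cat$.

\begin{const}
Given $\cJ$, let $\cQ$ be the $2$-category with the same objects, whose morphisms are
the finite, possibly empty, composable strings of morphisms of $\cJ$, and whose
$2$-cells are the $2$-cells of $\cJ$ between the composites. It is cofibrant by
Theorem~\ref{lack}(1), and composing strings defines a biequivalence
$q\colon\cQ\to\cJ$.
\end{const}

\begin{lem}\label{exp}
Let $\cJ$ and $\cC$ be $2$-categories.
\begin{enumerate}[leftmargin=*]
\item The $2$-category $[\cQ,\cC]^{\ps}$ is an exponential $\cC^{\cJ}$ in
$[2\Cat]_\infty$. Its diagonal is the usual $2$-functor $\Delta$, and the point
determined by a $2$-functor $K\colon\cJ\to\cC$ is $Kq$.
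\item The restriction $q^*\colon[\cJ,\cC]^{\ps}\to[\cQ,\cC]^{\ps}$ is an isomorphism on
hom categories.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor $[\cQ,-]^{\ps}$ is right Quillen by Theorem~\ref{lack}(2), so it
preserves biequivalences. By Theorem~\ref{lack}(3), there are natural biequivalences
$\cA\otimes\cQ\to\cA\times\cQ\to\cA\times\cJ$, so $-\otimes\cQ$ preserves them too. The
adjunction therefore descends to $[2\Cat]_\infty$, together with its unit and counit,
and there its left adjoint is $-\times\cJ$. The strict transposes of the projection
$\cC\otimes\cQ\to\cC$ and of $Kq\colon\cQ\to\cC$ are $\Delta$ and the object $Kq$.

(2) Let $\alpha\colon Fq\Rightarrow Gq$ be pseudo-natural. If two strings $u$ and $v$
have the same composite, there is a $2$-cell $u\Rightarrow v$ which $q$ sends to an
identity. Naturality of $\alpha$ in this $2$-cell says that $\alpha_u=\alpha_v$. So the
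data of $\alpha$ descend uniquely to $\cJ$. They satisfy the axioms there, because
identities, composable pairs, and $2$-cells all lift along $q$. Modifications correspond
bijectively because $q$ is bijective on objects and surjective on morphisms.
\end{proof}

\begin{rmk}
It matters here that we only need hom categories, since $q^*$ is not always a
biequivalence. Let $\cJ$ be the group $\mathbb Z/2$, and let $\cC$ have one object, one
morphism, and $\mathbb Z/2$ as its $2$-cells. There is only one $2$-functor
$\cJ\to\cC$, whereas the equivalence classes of $2$-functors $\cQ\to\cC$ form
$H^2(\mathbb Z/2;\mathbb Z/2)\neq0$.
\end{rmk}

\subsection{Agreement with homotopy \texorpdfstring{$2$}{2}-limits}\label{strict}

From now on $N=\bN\Ht$ denotes Moser's nerve, whose definition is recalled in
Section~\ref{aux}. It is an embedding in the following sense.

\begin{thm}[{\cite[Theorems 6.1.1 and 6.1.3]{Moser}}]\label{moser}
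The functor $N$ is right Quillen from Lack's model structure to the model structure for
$2$-fold complete Segal spaces, and its derived counit is a biequivalence. Thus it
induces a fully faithful right adjoint $[2\Cat]_\infty\to\Cat_2$.
\end{thm}

We also need to know that the nerve retains the hom categories and the composition of a
$2$-category $\cA$. These are encoded by the Segal object $\cA_\bullet\in s\Cat_1$ given
by the ordinary categories
\[\cA_m=\coprod_{a_0,\dots,a_m}\cA(a_0,a_1)\times\dots\times\cA(a_{m-1},a_m).\]
If $\two\in\Cat_1$ is the free arrow and $\cG$ is the $2$-category freely generated by a
$2$-cell, then $\cG_\bullet\simeq\Sigma\two$. The next statement is checked from the
definition of $N$ in Section~\ref{aux}.

\begin{prop}\label{nu}
There is a local equivalence $\nu\colon\cA_\bullet\to N\cA$, natural in $\cA\in2\Cat$,
which is surjective on objects up to equivalence. For $\cA=\cG$ it is an equivalence.
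\end{prop}

\begin{thm}\label{mainB}
Let $K\colon\cJ\to\cC$ be a $2$-functor and $\ell$ an object of $\cC$. Then $\ell$ is a
homotopy $2$-limit object of $K$ exactly when it is an $(\infty,2)$-limit object of
$NK\colon N\cJ\to N\cC$.
\end{thm}

\begin{proof}
By Theorem~\ref{moser}, the functor $N\colon[2\Cat]_\infty\to s\Cat_1$ is fully faithful
and preserves finite products. Its image contains $\Sigma\two\simeq N\cG$. The functor
$\Map(\two,-)$ detects equivalences in $\Cat_1$: it gives level $1$ of a complete Segal
space, and level $0$ is a retract of level $1$. So Lemma~\ref{test} applies to the
exponential of Lemma~\ref{exp}(1). Consider the composite
\[\Phi\colon([\cJ,\cC]^{\ps})_\bullet\xrightarrow{\ q^*\ }([\cQ,\cC]^{\ps})_\bullet
\xrightarrow{\ \nu\ }N([\cQ,\cC]^{\ps})\xrightarrow{\ \gamma\ }[N\cJ,N\cC].\]
The three maps are local equivalences, by Lemma~\ref{exp}(2), Proposition~\ref{nu}, and
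Lemma~\ref{test} respectively. The naturality of $\nu$ and the last sentence of
Lemma~\ref{test} give $\Phi\Delta\simeq\Delta\nu$ and $\Phi(K)\simeq NK$.

Being a map of Segal objects, $\Phi$ preserves composition. So each pseudo-cone
$\lambda\colon\Delta\ell\Rightarrow K$ and each object $c$ of $\cC$ give a commutative
square
\[\begin{tikzcd}[column sep=large]
{\cC(c,\ell)}\arrow[r,"\lambda^*_c"]\arrow[d,"\nu"',"\simeq"]&
{[\cJ,\cC]^{\ps}(\Delta c,K)}\arrow[d,"\Phi","\simeq"']\\
{(N\cC)(c,\ell)}\arrow[r,"(\Phi\lambda)^*_c"']&{[N\cJ,N\cC](\Delta c,NK).}
\end{tikzcd}\]
Up to equivalence, every object of $N\cC$ comes from $\cC$. Since $\Phi$ is a local
equivalence, every object of $[N\cJ,N\cC](\Delta\ell,NK)$ is equivalent to some
$\Phi\lambda$. Hence, by Proposition~\ref{criterion}, $\ell$ is an $(\infty,2)$-limit
object of $NK$ if and only if there is a $\lambda$ making the bottom map an equivalence
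for all $c$. This holds if and only if there is a $\lambda$ making the top map an
equivalence for all $c$, which is Definition~\ref{bilimit}.
\end{proof}

\section{Auxiliary computation with the nerve}\label{aux}

It remains to recall the definition of $N$ and to read off Proposition~\ref{nu}.

For a $2$-category $\cA$, let $\bH\cA$ and $\bV\cA$ be the double categories obtained by
placing $\cA$ in the horizontal and in the vertical direction. The double category
$\Ht\cA\supseteq\bH\cA$ has the adjoint equivalences of $\cA$ as its vertical morphisms,
and its squares are the $2$-cells between the two composites of the boundary. Let
$\boxtimes$ be B\"ohm's symmetric Gray tensor product \cite{Bohm}. Its internal hom
$\llbracket-,-\rrbracket^{\ps}$ consists of double functors, horizontal and vertical
pseudo-natural transformations, and modifications.

Let $O(m)$ be the $2$-truncated $m$-th oriental with its $2$-cells inverted; in
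particular $O(0)=[0]$ and $O(1)=[1]$. Let $\widetilde O(k)$ be obtained from $O(k)$ by
making its morphisms into adjoint equivalences. Turning all $2$-cells into identities
gives the poset $[m]$ and the contractible groupoid $I[k]$ on $k+1$ objects,
respectively. By definition \cite[\S5.1]{Moser},
\[(N\cA)_{m,t,k}=\Dbl(\bX_{m,t,k},\Ht\cA),\qquad
\bX_{m,t,k}=\bV O(t)\boxtimes\bH O(m)\boxtimes\bH\widetilde O(k).\]
For fixed $m$, this is the complete Segal space $(N\cA)_m$, with categorical variable
$t$ and space variable $k$.

Call a double category $\bE$ \emph{locally gaunt} if the invertible $2$-cells of its
horizontal and vertical $2$-categories are all identities. Pseudo-naturality constraints
are $2$-cells of this kind. So in this case $\llbracket-,\bE\rrbracket^{\ps}$ is the
cartesian internal hom, and its values are again locally gaunt. When mapping into $\bE$,
we may therefore replace $\boxtimes$ by $\times$ and turn the invertible $2$-cells of
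each factor into identities:
\begin{equation}\label{gaunt}\tag{$*$}
\Dbl(\bX_{m,t,k},\bE)\cong\Dbl(\bV[t]\times\bH[m]\times\bH I[k],\bE).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{nu}]
Functors $[t]\to\cA_m$ are the same as double functors $\bV[t]\times\bH[m]\to\bH\cA$.
Composing with the projection $\bX_{m,t,k}\to\bV[t]\times\bH[m]$ and the inclusion
$\bH\cA\subseteq\Ht\cA$ thus maps the discrete nerve of $\cA_m$ to $(N\cA)_m$, naturally
in $m$ and $\cA$. The discrete nerve of a category represents that category in the
complete Segal space model structure, so this defines $\nu$. It is surjective on
objects, since $(N\cA)_{0,0,0}$ is the set of objects of $\cA$.

The double category $\Ht\cG=\bH\cG$ is locally gaunt, and its horizontally invertible
morphisms and squares are identities. So \eqref{gaunt} applies, and the factor
$\bH I[k]$ can be dropped. Hence $\nu$ is an isomorphism for $\cG$.

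Finally, let $x$ and $y$ be objects of $\cA$. Since $N\cA$ is fibrant by
Theorem~\ref{moser}, the hom object $(N\cA)(x,y)$ is the strict fiber of
$(N\cA)_1\to(N\cA)_0\times(N\cA)_0$. As $\bX_{1,t,k}\cong\bX_{0,t,k}\boxtimes\bH[1]$,
this fiber is $\Dbl(\bX_{0,t,k},\bF)$ in bidegree $(t,k)$, where $\bF$ is the fiber of
\[\llbracket\bH[1],\Ht\cA\rrbracket^{\ps}\longrightarrow\Ht\cA\times\Ht\cA\]
over $(x,y)$. The objects of $\bF$ are the morphisms $x\to y$. Its transformations and
modifications have identity components at $0$ and $1$. So a vertical morphism of $\bF$
is just a $2$-cell, a horizontal morphism is just an invertible $2$-cell, and a square
carries no data beyond the condition that its boundary commutes in $\cA(x,y)$.

In particular $\bF$ is locally gaunt, and \eqref{gaunt} identifies
$\Dbl(\bX_{0,t,k},\bF)$ with the set of functors $[t]\times I[k]\to\cA(x,y)$. Thus
$(N\cA)(x,y)$ is Rezk's classifying diagram of $\cA(x,y)$, and $\nu$ induces the
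inclusion of the discrete nerve into it. This inclusion is a weak equivalence in the
complete Segal space model structure \cite{Rezk}, so $\nu$ is a local equivalence.
\end{proof}

\end{document}
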